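\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\Dp}{{\sf D}_\rho}
\newcommand{\sK}{{\sf K}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sT}{{\sf T}}
\newcommand{\sG}{{\sf \Gamma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\rs}{\rho_{\rm surf}}
\newcommand{\rb}{\rho_{\rm bott}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uM}{\underline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{{\rm h}}
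\newcommand{\uu}{{\rm u}}
\newcommand{\Mc}{M_{\rm c}}
\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the convergence of the multi-layer shallow water
system to the continuously stratified hydrostatic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adim \cite{Adim} proved that, in the presence of Gent--McWilliams diffusivity,
regular and stably stratified hydrostatic flows are approximated by $N$-layer
shallow water flows with an error of order $1/N^2$. We give a short and
self-contained proof of this theorem, with the same norms, the same regularity
and the same dependence on small diffusivity.

The proof rests on one energy inequality, for an energy whose coefficients are
independent of time and of the horizontal variable. The mass equation is kept in
conservation form and requires only a product estimate. The same inequality
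gives the other main result of \cite{Adim}, a lifespan which is uniform in $N$.
\end{abstract}

\section{Introduction}

\paragraph{Equations at stake}
Consider $N$ superposed layers with densities $\brho_i$, rescaled depths
$\uH_i+H_i(t,x)$ and velocities $\uU_i+U_i(t,x)$, where $x\in\R$ and
$\uH_i,\uU_i$ are constants. With products and quotients of vectors taken entry
by entry, the multi-layer shallow water system is
\begin{equation}\label{ML}
\left\{\begin{aligned}
&\partial_tH+\dx\big((\uH+H)(\uU+U)\big)=\kappa\dx^2H,\\
&\partial_tU+\Big(\uU+U-\kappa\frac{\dx H}{\uH+H}\Big)\dx U+\sG\dx H=0,
\end{aligned}\right.
\qquad \sG_{ij}=\frac{\min(\brho_i,\brho_j)}{N\brho_i}.
\end{equation}
In its continuous counterpart the density $\varrho\in(\rs,\rb)$ replaces the
index $i$:
\begin{equation}\label{CS}
\left\{\begin{aligned}
&\partial_th+\dx\big((\underline h+h)(\underline u+u)\big)=\kappa\dx^2h,\\
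&\partial_tu+\Big(\underline u+u-\kappa\frac{\dx h}{\underline h+h}\Big)\dx u
+\frac1\varrho\mathcal M\dx h=0,
\end{aligned}\right.
\qquad \mathcal Mf(\varrho)=\int_{\rs}^{\rb}\!\!\min(\varrho,r)f(r)\,dr.
\end{equation}
These are the hydrostatic Euler equations in isopycnal coordinates. The terms
containing $\kappa>0$ come from the eddy parametrization of Gent and McWilliams
\cite{GM}.

\paragraph{Stability aspects}
Diffusion alone controls solutions for a time of order $\kappa$ when $\kappa$ is
small. Bianchini and Duch\^ene \cite{BD} showed for \eqref{CS}, and Adim
\cite{Adim} for \eqref{ML}, that stable stratification improves this time to
$1/\lambda$, where
\[
\lambda=1+\kappa^{-1}(\sigma^2+M^2),
\]
$\sigma$ is the $L^2$ norm of the background shear and $M$ is the size of the
deviation from equilibrium. Our estimates retain this time scale.

\paragraph{Main results}
We reprove the convergence theorem \cite[Theorem 5.5]{Adim}, which is Theorem
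\ref{thm:conv} below. Given a regular solution of \eqref{CS} on $[0,T]$, it says
that for large $N$ the solution of \eqref{ML} issued from the sampled initial
data exists on $[0,T]$ and stays within $\mathcal O(1/N^2)$ of the sampled
solution. Small errors in the data are allowed, and grow at an exponential rate
$\mathcal O(\lambda)$ at most. On the way we obtain the large-time
well-posedness theorem \cite[Theorem 4.5]{Adim}, which is Theorem \ref{thm:wp}.

The proof in \cite{Adim} develops a discrete calculus of products and
commutators in nine lemmas. It then derives four families of differentiated
equations and estimates their remainders, first for one solution and again for
a difference of solutions. Three observations remove most of this work.
\begin{enumerate}
\item Diffusion absorbs a mass flux of relative size $\sigma+M$ at the cost
$\kappa^{-1}(\sigma^2+M^2)$, which $\lambda$ already contains. So the whole
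nonlinear and shear flux can be treated as a source. Only the equations
linearized at rest need to be symmetrized, and no commutator arises from the
mass equation.
\item The velocity space $H^{s,2}$ is reached from $l^2(H^{s-2})$ by adding one
derivative twice, and the intermediate space is already an algebra. The
product, quotient and commutator estimates in these spaces therefore follow
from the first-order Leibniz rule.
\item It is enough to estimate a difference of solutions. Comparison with zero
gives the lifespan, and comparison with the sampled solution gives convergence.
\end{enumerate}

\paragraph{Related works}
The statements and their norms are those of \cite{Adim}, which builds on
\cite{BD}. From these two papers we also take the expression of the potential
energy as a sum of squares, its cancellation with the kinetic energy, Abel
summation, the use of diffusion against shear, and the combination of stability
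with a midpoint-rule consistency estimate. We prove each of these in the form we
need. Symmetrizing at equilibrium and treating the remaining terms as sources is
customary for dissipative fluid equations; see for instance \cite{MN}. Our
contribution is to show that this loses nothing here, and to arrange the norms
so that the estimates are short.

We know of no other proof of Adim's theorem. The closest later work is that of
Adim, Bianchini and Duch\^ene \cite{ABD} on the opposite limit, in which a
continuous stratification approaches a layered one. Its stability estimates also
rely on diffusion, and use Lebesgue norms across the isopycnals. Fradin
\cite{Fradin} studies that limit for the linearized Euler equations. For
traveling waves, approximation by layered flows is due to Chen and Walsh
\cite{CW}.

\paragraph{Outline of the paper}
Section \ref{sec:not} defines the norms and Section \ref{sec:tools} contains two
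preliminary lemmas. Section \ref{sec:wp} proves the energy inequality and
deduces the uniform lifespan. Section \ref{sec:conv} proves consistency and
convergence.

\section{Notations and conventions}\label{sec:not}

As in \cite{Adim}, the gravity constant and $\rb-\rs$ are scaled to $1$,
$\rs>0$, and $\brho_i=\rs+(i-\frac12)/N$. We fix an integer $s\geq3$. The
constants implicit in $\lesssim$ and $\simeq$ depend only on $s$ and on an upper
bound for $\brho_N+1/\brho_1$, such as $\rb+1/\rs$.

We set $P_Nf=(f(\brho_i))_{1\le i\le N}$, $\sT F=(\sqrt N F_1,0,\dots,0)$, and
\[
(\Dp F)_i=N(F_i-F_{i+1}),\qquad (\sS F)_i=\frac1N\sum_{j\geq i}F_j,\qquad
(\sK F)_i=\frac1N\sum_j\min(\brho_i,\brho_j)F_j.
\]
Thus $\sK=\brho\sG$ is symmetric. The operator $\Dp$ shortens a vector by one
entry. In a product of vectors of different lengths, the last entries of the
longer one are dropped. Whatever the length, $|F|_{l^p}^p=\frac1N\sum_i|F_i|^p$,
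$|F|_{l^\infty}=\max_i|F_i|$ and $|F|_{w^{2,\infty}}=\sum_{j\le2}|\Dp^jF|_{l^\infty}$.
An empty vector has norm zero.

\paragraph{Norms in the statements}
For vectors $F(x)$ and functions $f(x,\varrho)$, let
\[
\|F\|_{H^{r,k}}^2=\sum_{j\le k}\frac1N\sum_i\|(\Dp^jF)_i\|_{H^{r-j}(\R)}^2,\qquad
\|f\|_{\infty,r,k}^2=\sum_{j\le k}\|\partial_\varrho^jf\|_{L^\infty_\varrho H^{r-j}_x}^2.
\]
The second norm defines the space $X^{\infty,r,k}$. Set
\begin{align*}
\cN(H,U)&=\|H\|_{H^{s-1,1}}+\|\sS H\|_{H^{s,2}}+\|\sT\sS H\|_{H^{s,0}}
+\kappa^{1/2}\|H\|_{H^{s,2}}+\|U\|_{H^{s,2}},\\
\Norm{(H,U)}_s(t)&=\cN(H(t),U(t))+\kappa^{1/2}\|\dx H\|_{L^2(0,t;H^{s-1,1})}
+\kappa^{1/2}\|\dx\sS H\|_{L^2(0,t;H^{s,2})}\\
&\qquad+\kappa^{1/2}\|\dx\sT\sS H\|_{L^2(0,t;H^{s,0})}+\kappa\|\dx H\|_{L^2(0,t;H^{s,2})}.
\end{align*}
A \emph{solution} of \eqref{ML} on $[0,T]$ is understood to satisfy
$(H,U)\in C([0,T];H^s(\R)^{2N})$ and $\inf(\uH+H)>0$. The first equation and the
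heat estimate \eqref{heat} below then give $\dx H\in L^2(0,T;H^s(\R)^N)$.

\paragraph{Norms in the proofs}
To handle backgrounds and deviations together, we use the Hilbert space
$\cA=\R\oplus H^{s-2}(\R)$ of functions $c+f$, with
$|c+f|_\cA^2=c^2+\sum_{a\le s-2}\|\dx^af\|_{L^2}^2$. For vectors with entries in
$\cA$, let
\[
\|F\|_0^2=\frac1N\sum_i|F_i|_\cA^2,\qquad
\|F\|_k^2=\sum_{a+j\le k}\|\dx^a\Dp^jF\|_0^2\quad(k=1,2),
\]
with scalar products $\langle\cdot,\cdot\rangle_k$. Then
$\|F\|_k\simeq\|F\|_{H^{s-2+k,k}}$ if $F$ vanishes at infinity, and
$\|F\|_2\le|F|_{w^{2,\infty}}$ if $F$ is independent of $x$. Moreover
\begin{equation}\label{ladder}
\|F\|_{k+1}\simeq\|F\|_k+\|\dx F\|_k+\|\Dp F\|_k\qquad(k=0,1).
\end{equation}

\section{Technical tools}\label{sec:tools}

For integers $1\le r\le s$ and $a+b\le r$ we have
\begin{equation}\label{scalar}
\|\dx^af\,\dx^bg\|_{L^2}\lesssim\|f\|_{H^r}\|g\|_{H^r},
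\end{equation}
because one of the two factors lies in $H^1(\R)\subset L^\infty(\R)$. Hence $\cA$
is an algebra, embedded in $L^\infty$. The chain rule shows in the same way that
if $q\in\cA$ and $q\ge h_*>0$, then $|1/q|_\cA$ is bounded in terms of $s$, $h_*$
and $|q|_\cA$.

\begin{lemma}\label{lem:calc}
The following holds for vectors with $N$ entries. The estimates which do not
involve $\|\cdot\|_2$ also hold for vectors with $N-1$ entries.
\begin{enumerate}
\item $\max_i|F_i|_\cA\lesssim\|F\|_1$.
\item $\|FG\|_1\lesssim\|F\|_1\|G\|_1$ and
$\|FG\|_2\lesssim\|F\|_1\|G\|_2+\|F\|_2\|G\|_1$.
\item If $Q\ge h_*>0$ and $\|Q\|_1\le L$, then $\|1/Q\|_1\le C$ and
$\|1/Q\|_2\le C(1+\|Q\|_2)$, where $C$ depends only on $s,h_*,L$.
\item $\|\dx^a\Dp^j(FG)-F\,\dx^a\Dp^jG\|_0\lesssim\|F\|_2\|G\|_1$ for $a+j\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|F_i|_\cA\le|F_l|_\cA+\frac1N\sum_k|(\Dp F)_k|_\cA$ for all $i,l$.
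Averaging over the at least $N/2$ values of $l$ gives (1). Since $\cA$ is an
algebra, it follows that
\begin{equation}\label{module}
\|FG\|_0\lesssim\max_i|F_i|_\cA\,\|G\|_0\lesssim\|F\|_1\|G\|_0.
\end{equation}
Let $\partial$ denote $\dx$ or $\Dp$. Put $G^+=G$ in the first case and
$G^+_i=G_{i+1}$ in the second. Shifts and truncations increase none of the norms
in the lemma, and
\begin{equation}\label{leibniz}
\partial(FG)=F\,\partial G+(\partial F)G^+,\qquad
\partial(1/Q)=-\frac{\partial Q}{QQ^+}.
\end{equation}
Estimate the first identity in $\|\cdot\|_0$ by \eqref{module}. In view of
\eqref{ladder}, this gives the first half of (2). Estimating the same identity
in $\|\cdot\|_1$ by that first half gives the second half.

For (3), the scalar bound gives $\max_i|1/Q_i|_\cA\le C$. So
$\|\partial(1/Q)\|_0\le C\|\partial Q\|_0$, and $\|1/Q\|_1\le C$. Then (2) gives
$\|\partial(1/Q)\|_1\le C\|\partial Q\|_1$.

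Finally, by \eqref{leibniz}, the expression in (4) is, up to shifts, a sum of
terms $(\partial F)G$, $(\partial F)(\partial'G)$ and $(\partial\partial'F)G$,
with $\partial,\partial'\in\{\dx,\Dp\}$. Apply \eqref{module}, placing the norm
$\|\cdot\|_1$ on $\partial F$ in the first two and on $G$ in the third.
\end{proof}

The second lemma concerns the potential energy. For $F,G\in H^s(\R)^N$, set
\[
\langle F,G\rangle_\sK=\sum_{a\le2}\langle\dx^aF,\sK\dx^aG\rangle_0,\qquad
\|F\|_\sK^2=\langle F,F\rangle_\sK.
\]
This is a norm of order $-1$ in the density variable. Assertion (3) below
reflects the fact that, in one dimension, $H^1$ acts on its dual by
multiplication.

\begin{lemma}\label{lem:K}
For $F\in H^s(\R)^N$ and $W\in(\R\oplus H^s(\R))^N$:
\begin{enumerate}
\item $\|F\|_\sK\simeq\|\sS F\|_{H^{s,0}}+\|\sT\sS F\|_{H^{s,0}}$;
\item $\|\Dp\sG\dx F\|_1\lesssim\|F\|_\sK+\|F\|_1$;
\item $\|WF\|_\sK\lesssim\big(\|W\|_1+\|\dx W\|_1\big)\big(\|F\|_\sK+\|F\|_1\big)$.
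\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in\R^N$ and $|G|_\sK^2=\frac1N\sum_iG_i(\sK G)_i$. Since
$\min(\brho_i,\brho_j)=\brho_1+\frac1N\#\{k:2\le k\le\min(i,j)\}$,
\begin{equation}\label{squares}
(\sK G)_i=\brho_1(\sS G)_1+\frac1N\sum_{k=2}^i(\sS G)_k,\qquad
|G|_\sK^2=\brho_1(\sS G)_1^2+\frac1N\sum_{k=2}^N(\sS G)_k^2.
\end{equation}
Thus $|G|_\sK\simeq|\sS G|_{l^2}+|(\sS G)_1|\lesssim|G|_{l^1}$. As
$|(\sS G)_1|=|\sT\sS G|_{l^2}$ and
$\|F\|_\sK^2\simeq\sum_{a\le s}\int_\R|\dx^aF|_\sK^2\,dx$, we obtain (1).

By \eqref{squares} we also have $|\sK G|_{l^\infty}\lesssim|G|_\sK$ and
\begin{equation}\label{DK}
(\Dp\sK G)_i=-(\sS G)_{i+1},\qquad(\Dp^2\sK G)_i=-G_{i+1}.
\end{equation}
Since $\sG=\brho^{-1}\sK$ and $|\brho^{-1}|_{w^{2,\infty}}\lesssim1$, the Leibniz
rule gives $|\Dp\sG G|_{l^2}\lesssim|G|_\sK$ and
$|\Dp^2\sG G|_{l^2}\lesssim|G|_{l^2}$. Apply the first bound to $\dx^aF$ for
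$a\le s$, apply the second for $a\le s-1$, and take $L^2_x$ norms. This
proves (2).

For (3), Abel summation gives
\[
(\sS(WG))_i=W_i(\sS G)_i-\frac1N\sum_{k=i}^{N-1}(\Dp W)_k(\sS G)_{k+1}.
\]
Hence, at every $x$,
$|WG|_\sK\lesssim(|W|_{l^\infty}+|\Dp W|_{l^2})|G|_\sK\lesssim\|W\|_1|G|_\sK$.
For $a\le s$, this bounds the term $W\dx^aF$ in the expansion of $\dx^a(WF)$.
Every other term has the form $\dx^b(\dx W)\,\dx^cF$ with $b+c\le s-1$. By
$|\cdot|_\sK\lesssim|\cdot|_{l^1}$ and \eqref{scalar}, its contribution is at
most a constant times
\[
\frac1N\sum_i\|\dx W_i\|_{H^{s-1}}\|F_i\|_{H^{s-1}}\lesssim\|\dx W\|_1\|F\|_1.\qedhere
\]
\end{proof}

\section{Large-time well-posedness}\label{sec:wp}

We begin with local existence for fixed $N$ and $\kappa$, by the usual iteration
(compare \cite{Adim,ABD}). It uses two classical linear facts; see
\cite[Chapter 3]{BCD}. Let $g(0)\in H^s$ and $r\in\{0,s\}$, and take time norms
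over $(0,\tau)$ with $\tau\le1$. If $f\in L^2H^s$, the equation
$\partial_tg-\kappa\dx^2g=\dx f$ has a unique solution in $C([0,\tau];H^s)$, and
\begin{equation}\label{heat}
\|g\|_{L^\infty H^r}+\|\dx g\|_{L^2H^r}\le C_\kappa\big(\|g(0)\|_{H^r}+\|f\|_{L^2H^r}\big).
\end{equation}
If $v\in L^2(\R\oplus H^s)$ and $f\in L^1H^s$, the same is true of
$\partial_tg+v\dx g=f$, and
\begin{equation}\label{transport}
\|g\|_{L^\infty H^r}\le C_s\exp\big(C_s\|\dx v\|_{L^1H^{s-1}}\big)
\big(\|g(0)\|_{H^r}+\|f\|_{L^1H^r}\big).
\end{equation}

\begin{proposition}\label{prop:local}
Fix $N,\kappa,\brho,\uH,\uU$ and $L_0,h_*>0$. There is $\tau>0$ such that all
initial data with $\|(H_0,U_0)\|_{H^s}\le L_0$ and $\uH+H_0\ge h_*$ give rise to
a unique solution of \eqref{ML} on $[0,\tau]$.
\end{proposition}

\begin{proof}
Let $n_r(H,U)=\|(H,U)\|_{L^\infty H^r}+\|\dx H\|_{L^2H^r}$. The set
$\mathcal B=\{n_s\le L,\ \uH+H\ge h_*/2\}$ contains $0$, and is complete for
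$n_0$ by weak compactness. For $(H,U)\in\mathcal B$, put $J=\uH U+(\uU+U)H$ and
$V=\uU+U-\kappa\dx H/(\uH+H)$. Solve, with data $(H_0,U_0)$,
\[
\partial_tH^\sharp-\kappa\dx^2H^\sharp=-\dx J,\qquad
\partial_tU^\sharp+V\dx U^\sharp=-\sG\dx H.
\]
The norm of $J$ in $L^\infty H^s$, and those of $V-\uU$ and $\sG\dx H$ in
$L^2H^s$, are at most $C(L)$. By \eqref{heat}, \eqref{transport} and H\"older's
inequality in time,
\[
n_s(H^\sharp,U^\sharp)\le C'e^{C(L)\sqrt\tau}\big(L_0+C(L)\sqrt\tau\big),
\]
with $C'$ independent of $L$. The equation for $H^\sharp$ then bounds
$\partial_tH^\sharp$ in $L^\infty H^1$, so $|H^\sharp-H_0|\le C(L)\tau$. Thus
$\mathcal B$ is mapped into itself if $L=2C'L_0$ and $\tau$ is small.

Take two elements of $\mathcal B$ at $n_0$-distance $d$. Their fluxes $J$ differ
by at most $C(L)d$ in $L^\infty L^2$. Their $V$ and $\sG\dx H$ differ by at most
$C(L)d$ in $L^2L^2$. As $|\dx U^\sharp|\le C(L)$, the estimates with $r=0$ show
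that the images are at distance at most $C(L)\sqrt\tau\,d$. For small $\tau$ we
have a contraction, whose fixed point is continuous in $H^s$ by the linear
theory. The same difference estimate, on successive short intervals, gives
uniqueness.
\end{proof}

In particular, a solution can be continued as long as $\cN(H,U)$ stays bounded
and $\uH+H$ stays bounded away from zero.

\subsection{Quasilinearization}\label{sec:quasi}

Let $\uM,M^*,h_*>0$, $0\le M\le M^*$ and $\kappa>0$, and assume
\begin{equation}\label{background}
|\brho|_{l^\infty}+|\brho^{-1}|_{l^\infty}+|\uH|_{w^{2,\infty}}+|\uU|_{w^{2,\infty}}\le\uM.
\end{equation}
We compare a solution $(H,U)$ of \eqref{ML} on $[0,T]$ with a solution
$(\tilde H,\tilde U)$ of the same system with a source $R\in L^1(0,T;H^s(\R)^N)$
on the right of the second equation. Write $Q=\uH+H$ and $\tilde Q=\uH+\tilde H$,
and assume that on $[0,T]$
\begin{equation}\label{apriori}
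Q,\tilde Q\ge\frac{h_*}2,\qquad
\cN(H,U)+\cN(\tilde H,\tilde U)+\cN(\kappa^{1/2}\dx\tilde H,\dx\tilde U)\le M.
\end{equation}
Letting $x\to\infty$ shows that $\uH\ge h_*/2$. In this subsection and the next,
$C$ denotes constants depending only on $s,\uM,M^*,h_*$, and
\[
\sigma=|\Dp\uU|_{l^2},\qquad\lambda=1+\kappa^{-1}(\sigma^2+M^2).
\]
The difference $(\dot H,\dot U)=(H-\tilde H,U-\tilde U)$ satisfies
\begin{equation}\label{diff}
\left\{\begin{aligned}
&\partial_t\dot H+\dx\big(\uH\dot U+\uU_1\dot H+\Phi\big)=\kappa\dx^2\dot H,\\
&\partial_t\dot U+V\dx\dot U+\sG\dx\dot H=\Psi-R.
\end{aligned}\right.
\end{equation}
Here the scalar $\uU_1$ is the first entry of $\uU$ and, with $B=\kappa\dx H/Q$
and $\tilde B=\kappa\dx\tilde H/\tilde Q$,
\[
\Phi=(\uU-\uU_1+U)\dot H+\dot U\tilde H,\qquad V=\uU+U-B,\qquad
\Psi=(B-\tilde B-\dot U)\dx\tilde U.
\]
We measure depths and velocities with the scalar products
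\begin{align*}
\langle F,G\rangle_\hh&=\langle F,G\rangle_\sK+\langle F,G\rangle_1+\kappa\langle F,G\rangle_2,\\
\langle F,G\rangle_\uu&=\sum_{a\le2}\langle\brho\uH\dx^aF,\dx^aG\rangle_0+\langle\Dp F,\Dp G\rangle_1.
\end{align*}
Lemma \ref{lem:K}(1) and the identity $(\Dp\sS F)_i=F_i$ give
$\|F\|_\hh\simeq\cN(F,0)$. The norm $\|G\|_\uu$ is equivalent to
$\|G\|_2\simeq\cN(0,G)$, with constants depending only on $\uM$ and $h_*$. Define
the energy and the dissipation by
\[
\cE^2=\|\dot H\|_\hh^2+\|\dot U\|_\uu^2,\qquad\cD^2=\kappa\|\dx\dot H\|_\hh^2.
\]
Note that $\cE\le C$ by \eqref{apriori}.

\begin{lemma}\label{lem:sources}
At almost every time,
\[
\|\Phi\|_\hh\le C(\kappa\lambda)^{1/2}\cE,\qquad\|V\|_2\le C(1+\cD),\qquad
\|\Psi\|_2\le C(\cE+\cD).
\]
\end{lemma}

\begin{proof}
Lemmas \ref{lem:calc}(2) and \ref{lem:K}(3) give the product estimate
\[
\|WF\|_\hh\lesssim\big(\|W\|_1+\|\dx W\|_1+\kappa^{1/2}\|W\|_2\big)\|F\|_\hh.
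\]
Apply it with $(W,F)=(\uU-\uU_1+U,\dot H)$ and $(W,F)=(\dot U,\tilde H)$. Since
$\|\uU-\uU_1\|_1\le2\sigma$, we find
$\|\Phi\|_\hh\le C(\sigma+M+\kappa^{1/2})\cE$, which is the first bound.

Next let $[F]=\|F\|_1+\kappa^{1/2}\|F\|_2\lesssim\|F\|_\hh$. Lemma
\ref{lem:calc}(2) gives $[FG]\lesssim[F][G]$. Lemma \ref{lem:calc}(3) and
\eqref{apriori} give $\|1/Q\|_1\le C$ and
$\kappa^{1/2}\|1/Q\|_2\le C(1+\kappa^{1/2})$. Therefore
\[
[F/Q]\lesssim\|1/Q\|_1[F]+\kappa^{1/2}\|1/Q\|_2\|F\|_1\le C[F],
\]
and likewise for $\tilde Q$. As $B-\tilde B=(\kappa\dx\dot H-\tilde B\dot H)/Q$,
it follows that
\begin{gather*}
\|\tilde B\|_2\le\kappa^{-1/2}[\tilde B]\le C\kappa^{1/2}[\dx\tilde H]\le C,\\
\|B-\tilde B\|_2\le\kappa^{-1/2}[B-\tilde B]
\le C\big(\kappa^{1/2}[\dx\dot H]+\kappa^{-1/2}[\tilde B][\dot H]\big)\le C(\cD+\cE).
\end{gather*}
These imply the bounds on $V$ and $\Psi$, because $\|\uU+U\|_2$,
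$\|\dx\tilde U\|_2$ and $\cE$ are at most $C$.
\end{proof}

\subsection{Energy estimates}

We use the standard differential form of the transport estimate. Suppose that
$g\in C([0,T];H^{s-2})$ solves $\partial_tg+v\dx g=f$, with
$v\in L^2(0,T;\R\oplus H^s)$ and $f\in L^1(0,T;H^{s-2})$. Then $|g|_\cA^2$ is
absolutely continuous and
\begin{equation}\label{kato}
\frac12\frac d{dt}|g|_\cA^2\le C_s|\dx v|_\cA|g|_\cA^2+\langle f,g\rangle_\cA.
\end{equation}
Indeed, for $a\le s-2$, \eqref{scalar} bounds $\dx^a(v\dx g)-v\dx^{a+1}g$ in
$L^2$ by $C_s|\dx v|_\cA|g|_\cA$. One then tests against $\dx^ag$ and integrates
by parts, which Friedrichs' mollifier lemma justifies.

\begin{proposition}\label{prop:stab}
Under the assumptions of Section \ref{sec:quasi}, for all $t\in[0,T]$,
\begin{equation}\label{stab}
\Norm{(\dot H,\dot U)}_s(t)\le C_0e^{C\lambda t}\Norm{(\dot H,\dot U)}_s(0)
+C\int_0^te^{C\lambda(t-t')}\|R(t')\|_{H^{s,2}}\,dt',
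\end{equation}
where $C_0\ge1$ depends only on $s,\uM,h_*$.
\end{proposition}

\begin{proof}
For fixed $N$ and $\kappa$, $\|\cdot\|_\hh$ is an equivalent norm on $H^s(\R)^N$.
Its coefficients are constant, so $\dx$ is skew-symmetric for it. We test the
first equation of \eqref{diff} against $\dot H$, which is justified by mollifying
in $x$. The term with $\uU_1$ vanishes, and
\[
\frac12\frac d{dt}\|\dot H\|_\hh^2+\cD^2
=\langle\uH\dot U,\dx\dot H\rangle_\sK-\langle\uH\dx\dot U,\dot H\rangle_1
+\kappa\langle\uH\dot U,\dx\dot H\rangle_2+\langle\Phi,\dx\dot H\rangle_\hh.
\]
Call the first term on the right $I$. By Lemma \ref{lem:calc}(2) and
$\kappa\|\dx\dot H\|_2\le\cD$, the next two are at most $C\cE^2$ and $C\cE\cD$.
By Lemma \ref{lem:sources}, the last is at most $C\lambda^{1/2}\cE\cD$. So
\begin{equation}\label{EH}
\frac12\frac d{dt}\|\dot H\|_\hh^2+\cD^2\le I+C\cE^2+C\lambda^{1/2}\cE\cD.
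\end{equation}

Apply $\dx^a\Dp^j$, with $a+j\le2$, to the second equation of \eqref{diff}. By
Lemma \ref{lem:calc}(4), the commutator with $V$ is at most $C\|V\|_2\cE$ in
$\|\cdot\|_0$. By Lemma \ref{lem:calc}(1), $\max_i|\dx V_i|_\cA\lesssim\|V\|_2$.
Use \eqref{kato} on each entry and sum, with weight $\brho_i\uH_i/N$ if $j=0$
and $1/N$ otherwise:
\[
\frac12\frac d{dt}\|\dot U\|_\uu^2
\le C\|V\|_2\cE^2+\langle\Psi-R,\dot U\rangle_\uu-\langle\sG\dx\dot H,\dot U\rangle_\uu.
\]
Because $\brho\sG=\sK$, we have exactly
\[
\langle\sG\dx\dot H,\dot U\rangle_\uu=I+\langle\Dp\sG\dx\dot H,\Dp\dot U\rangle_1.
\]
Lemma \ref{lem:K}(2) bounds the modulus of the last term by $C\cE^2$. With Lemma
\ref{lem:sources} and $\cE\le C$, we obtain
\begin{equation}\label{EU}
\frac12\frac d{dt}\|\dot U\|_\uu^2\le-I+C\cE\big(\cE+\cD+\|R\|_2\big).
\end{equation}

When we add \eqref{EH} and \eqref{EU}, $I$ cancels. Young's inequality leaves
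\[
\frac d{dt}\cE^2+\cD^2\le C\lambda\cE^2+C\|R\|_2\,\cE.
\]
Hence $Z=(\cE^2+\int_0^t\cD^2)^{1/2}$ satisfies
$(Z^2)'\le C\lambda Z^2+C\|R\|_2Z$, and Gronwall's lemma gives
\[
Z(t)\le e^{C\lambda t}Z(0)+C\int_0^te^{C\lambda(t-t')}\|R(t')\|_2\,dt'.
\]
Finally, $Z(t)$ is equivalent to $\Norm{(\dot H,\dot U)}_s(t)$, with constants
depending only on $s,\uM,h_*$.
\end{proof}

\subsection{Large time well-posedness of the multi-layer system}

The following consequence of Proposition \ref{prop:stab} is not needed in
Section \ref{sec:conv}.

\begin{theorem}\label{thm:wp}
Let $s\ge3$ be an integer and $\uM,M^*,h_*,h^*>0$. There is $C>0$ with the
following property. Let $N\ge1$ and $\kappa>0$, assume \eqref{background}, and
let $(H_0,U_0)\in H^s(\R)^{2N}$ satisfy
\[
M_0:=\cN(H_0,U_0)\le M^*,\qquad h_*\le\uH+H_0\le h^*.
\]
Then \eqref{ML} has a unique solution with these data on $[0,T]$, where
\[
T^{-1}=C\big(1+\kappa^{-1}(|\Dp\uU|_{l^2}^2+M_0^2)\big).
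\]
On this interval $h_*/2\le\uH+H\le2h^*$ and $\Norm{(H,U)}_s(t)\le CM_0$.
\end{theorem}

\begin{proof}
We may assume $M_0>0$. As long as $\cN(H,U)\le2C_0M_0$ and $Q=\uH+H\ge h_*/2$,
Proposition \ref{prop:stab} applies with $(\tilde H,\tilde U)=0$, $R=0$,
$M=2C_0M_0$, and $2C_0M^*$ in place of $M^*$. For some
$C_1=C_1(s,\uM,M^*,h_*)$, we then have
\[
\Norm{(H,U)}_s(t)\le C_0M_0e^{C_1\lambda t},
\]
and $|\dx U|\le C_1$ by Lemma \ref{lem:calc}(1). Each entry of $Q$ is a bounded
classical solution of $\partial_tQ+(\uU+U)\dx Q+(\dx U)Q=\kappa\dx^2Q$. The
maximum principle gives $h_*e^{-C_1t}\le Q\le h^*e^{C_1t}$.

Choose $C$ so large that $e^{C_1\lambda T}\le3/2$. For $t\le T$, the two
provisional bounds improve to $\Norm{(H,U)}_s(t)\le\frac32C_0M_0$ and
$\frac23h_*\le Q\le\frac32h^*$. By continuity and Proposition \ref{prop:local},
the solution exists and satisfies these bounds on all of $[0,T]$.
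\end{proof}

\section{Convergence estimate}\label{sec:conv}

\subsection{Consistency}

Sampling commutes with products and quotients. So if $(h,u)$ solves \eqref{CS},
then $(P_Nh,P_Nu)$ solves \eqref{ML} with $\uH=P_N\underline h$,
$\uU=P_N\underline u$ and, in the second equation, the source
\begin{equation}\label{residual}
R=\brho^{-1}(\sK P_N-P_N\mathcal M)\dx h.
\end{equation}

\begin{lemma}\label{lem:cons}
One has $\|R\|_{H^{s,2}}\lesssim N^{-2}\sum_{j=0}^2
\|\partial_\varrho^j\dx h\|_{L^\infty_\varrho H^s_x}$.
\end{lemma}

\begin{proof}
Let $f$ be a scalar function of $\varrho$ with $\|f\|_{W^{2,\infty}}\le1$, and let
$e=\sK P_Nf-P_N\mathcal Mf$. It suffices to prove
$|e|_{w^{2,\infty}}\lesssim N^{-2}$. Indeed, pairing with unit vectors of $H^s$
extends this bound to $H^s$-valued $f$, and the Leibniz rule handles the factor
$\brho^{-1}$.

The entry $e_i$ is the error of the midpoint rule for
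$r\mapsto\min(\brho_i,r)f(r)$. This function is Lipschitz on the $i$-th cell,
which contributes $\mathcal O(N^{-2})$. It is bounded in $W^{2,\infty}$ on each
of the other cells, which contribute $\mathcal O(N^{-3})$ each. So
$|e|_{l^\infty}\lesssim N^{-2}$.

The function $\varphi=\mathcal Mf$ satisfies $\varphi''=-f$. By \eqref{DK},
\[
(\Dp^2e)_i=\varphi''(\brho_{i+1})
-N^2\big(\varphi(\brho_i)-2\varphi(\brho_{i+1})+\varphi(\brho_{i+2})\big),
\]
which is $\mathcal O(N^{-2})$ by Taylor's formula, since $|\varphi^{(4)}|\le1$.

Finally, for $N\ge2$ the entries of $\Dp e$ have mean $\frac N{N-1}(e_1-e_N)$,
and any two of them differ by at most $|\Dp^2e|_{l^\infty}$. So they are
$\mathcal O(N^{-2})$ too.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:conv}
Let $s\ge3$ be an integer and $\uM,\Mc,h_*,h^*,\kappa,T>0$. Put
$M_\kappa=\max(1,\kappa)\Mc$, so that $M_\kappa=\Mc$ for $\kappa\le1$. Assume
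$\|\underline h\|_{W^{2,\infty}}+\|\underline u\|_{W^{2,\infty}}\le\uM$. Let
$(h,u)\in C([0,T];X^{\infty,s+1,2})^2$ solve \eqref{CS} and satisfy, at all
times, $h_*\le\underline h+h\le h^*$ and
\begin{equation}\label{hyp}
\|h\|_{\infty,s+1,2}+\|u\|_{\infty,s+1,2}
+\|\partial_\varrho\dx h\|_{L^\infty_\varrho H^s_x}
+\|\partial_\varrho^2\dx h\|_{L^\infty_\varrho H^s_x}\le\Mc.
\end{equation}
There are $c>0$ and $N_0$ such that the following holds whenever $N\ge N_0$ and
$(H_0,U_0)\in H^s(\R)^{2N}$ satisfies
\[
\varepsilon_0:=\cN\big(H_0-P_Nh(0),U_0-P_Nu(0)\big)\le c\Mc.
\]
The solution of \eqref{ML} with $\uH=P_N\underline h$, $\uU=P_N\underline u$ and
data $(H_0,U_0)$ exists on $[0,T]$. For all $t\in[0,T]$,
\begin{equation}\label{bounds}
\frac{h_*}2\le\uH+H\le2h^*,\qquad\Norm{(H,U)}_s(t)\le6(1+\sqrt{\kappa t})M_\kappa,
\end{equation}
and, with $\mu=C\big(1+\kappa^{-1}(|\Dp\uU|_{l^2}^2+M_\kappa^2)\big)$,
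\begin{equation}\label{error}
\Norm{(H-P_Nh,U-P_Nu)}_s(t)\le C\varepsilon_0e^{\mu t}
+\frac C{N^2}\int_0^te^{\mu(t-t')}\,dt'.
\end{equation}
The constant $C$ depends only on $\rs,\rb,s,\uM,h_*$ and an upper bound for
$M_\kappa$. The numbers $c$ and $N_0$ depend in addition on $\Mc$, $T$ and
$\kappa$.
\end{theorem}

\begin{proof}
Let $(\tilde H,\tilde U)=(P_Nh,P_Nu)$. An element of $X^{\infty,s+1,2}$ is
continuous in $\varrho$ with values in $H^s$. By weak compactness, its essential
bound in $H^{s+1}$ therefore holds at every $\varrho$. For $j=1,2$, each entry of
$\Dp^jP_Nf$ is a weighted average of $(-\partial_\varrho)^jf$. Hence
\[
\|P_Nf\|_{H^{s+1,2}}\le\|f\|_{\infty,s+1,2}.
\]
For the same reason $|\Dp\uU|_{l^2}\le\uM$, and \eqref{background} holds with
$3\uM+\rb+1/\rs$ in place of $\uM$. From $|\sS F|_{l^\infty}\le|F|_{l^2}$ and
$(\Dp\sS F)_i=F_i$ we get
\[
\|F\|_{H^{s-1,1}}+\|\sS F\|_{H^{s,2}}+\|\sT\sS F\|_{H^{s,0}}\le(1+2+1)\|F\|_{H^{s,2}},
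\]
term by term. Together with \eqref{hyp}, this yields
\begin{equation}\label{ref}
\begin{gathered}
\cN(\tilde H,\tilde U)\le5M_\kappa,\qquad
\cN(\kappa^{1/2}\dx\tilde H,\dx\tilde U)\le5M_\kappa,\\
\Norm{(\tilde H,\tilde U)}_s(t)\le5(1+\sqrt{\kappa t})M_\kappa.
\end{gathered}
\end{equation}
By Lemma \ref{lem:cons}, the source \eqref{residual} satisfies
$\|R\|_{H^{s,2}}\lesssim\Mc N^{-2}$.

Lemma \ref{lem:calc}(1) provides $\delta\in(0,\Mc]$, independent of $N$, such
that $\cN(F,G)\le\delta$ implies $\sup_{i,x}|F_i(x)|\le h_*/2$. Suppose
$c\Mc\le\delta/2$. Then Proposition \ref{prop:local} gives a local solution
$(H,U)$, and for a short time
\begin{equation}\label{boot}
\cN(H-\tilde H,U-\tilde U)\le\delta.
\end{equation}
As long as \eqref{boot} holds, we have $h_*/2\le\uH+H\le2h^*$, and \eqref{ref}
shows that \eqref{apriori} holds with $M=16M_\kappa$. Proposition
\ref{prop:stab} then gives \eqref{error}, with a constant $C\ge1$ that has the
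stated dependence.

Let $\bar\mu=C(1+\kappa^{-1}(\uM^2+M_\kappa^2))\ge\mu$, and choose $c$ and $N_0$
so that
\[
Ce^{\bar\mu T}\big(c\Mc+TN_0^{-2}\big)\le\delta/2.
\]
The right side of \eqref{error} is then at most $\delta/2$ on $[0,T]$, which
improves \eqref{boot}. By continuity and Proposition \ref{prop:local}, the
solution exists on $[0,T]$ and satisfies \eqref{boot} and \eqref{error} there.
The last bound in \eqref{bounds} follows from \eqref{ref} and the triangle
inequality.
\end{proof}

\begin{remark}
For $\kappa\le1$, Theorem \ref{thm:conv} is \cite[Theorem 5.5]{Adim}, up to
renaming $C$ and with the universal constant equal to $6$. In particular, $C$ is
independent of $N$, $T$ and $\kappa$.

The condition $\kappa\le1$ is not written in that statement. It is, however, a
hypothesis of \cite[Proposition 4.1 and Lemma 5.4]{Adim}, on which the proof
there rests, and the statement cannot hold unchanged for all $\kappa$. To see
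this, fix smooth data with $h(0)\ne0$. They generate a smooth local solution for
$\kappa=1$ by \cite{BD}, and for every $\kappa$ after a dilation of $(t,x)$. On
a short enough time interval, $\Mc$ can be taken independent of $\kappa$. But
for the sampled data,
$\Norm{(H,U)}_s(0)\ge\kappa^{1/2}\|P_Nh(0)\|_{H^{s,0}}$, which exceeds any fixed
multiple of $\Mc$ when $\kappa$ and $N$ are large. This is why $M_\kappa$
replaces $\Mc$ for $\kappa>1$.
\end{remark}

\end{document}
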